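\documentclass[reqno,12pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{A Short Construction of Polytopes with Any Given Ehrhart Sign Pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The sign pattern problem of Hibi, Higashitani, Tsuchiya, and Yoshida asks whether the coefficients of $t,\ldots,t^{d-2}$ in the Ehrhart polynomial of a $d$-dimensional integral polytope can have arbitrarily prescribed signs.
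Liu, Tao, and Xin recently proved that they can. We give a short elementary proof of their theorem.
We first cut disjoint wedges, of $d-2$ types, from the product of a polygon and a box, and count the lattice points that remain.
When the sides of the box have very different lengths, the sign of the coefficient of $t^j$ depends only on the number of wedges of type $j$.
Thus one explicit family realizes every pattern, with no induction and no case distinction.
Finally, a separate short argument shows that every pattern is also realized by a smooth polytope.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Basic concepts}

A polytope $\cP\subset\R^d$ is \emph{integral} if its vertices lie in $\Z^d$. Suppose that $\cP$ is integral and has dimension $d$. By a theorem of Ehrhart \cite{Ehrhart}, the number of lattice points in the dilate $t\cP$, for positive integers $t$, is given by a polynomial
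$$i(\cP,t)=c_d(\cP)t^d+\cdots+c_1(\cP)t+c_0(\cP),$$
the \emph{Ehrhart polynomial} of $\cP$. Three of its coefficients are always positive: $c_0(\cP)=1$, $c_d(\cP)$ is the volume, and $c_{d-1}(\cP)$ is half the sum of the relative volumes of the facets \cite[Chapters 3 and 5]{BeckRobins}. The others, $c_1(\cP),\ldots,c_{d-2}(\cP)$, are the \emph{middle Ehrhart coefficients}.

Reeve's tetrahedra \cite{Reeve} show that a middle coefficient can be negative already for $d=3$; see Liu's survey \cite{FuLiu} for many further examples. Hibi, Higashitani, Tsuchiya, and Yoshida asked whether the signs are restricted at all.

\begin{prob}[{\cite[Question 4.1]{HHTY}}]\label{prob-sign}
Let $d\geq 3$ and $s_1,\ldots,s_{d-2}\in\{+1,-1\}$. Is there a $d$-dimensional integral polytope $\cP$ with $\sgn c_r(\cP)=s_r$ for $1\leq r\leq d-2$?
\end{prob}

They settled the dimensions $d\leq 6$ and, among others, the pattern in which every sign is negative. Castillo, Liu, Nill, and Paffenholz \cite{CLNP} realized the all-negative pattern by smooth polytopes. Liu, Tao, and Xin \cite{LTX1} proved several embedding theorems, which settle $d\leq 9$ and reduce the problem to a special class of patterns.

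The same authors then gave the first complete solution \cite{LTX2}. They realize the special patterns by products of a dilated Reeve tetrahedron and dilated \emph{Eulerian simplices}. The Ehrhart polynomials of these simplices are found through their $h^*$-polynomials and a new formula for the descent statistic. The dominant terms of the product are found by solving an optimization problem over decompositions of the degree.

\subsection{Main results}

Our proof needs neither the reduction nor the simplices. It uses the following family.

\begin{dfn}\label{def-P}
Let $d\geq 3$ and $n=d-2$. Let $h=(h_1,\ldots,h_n)$ consist of positive integers and $k=(k_1,\ldots,k_n)$ of nonnegative integers. Put $N=\max(1,k_1+\cdots+k_n)$, and fix disjoint sets $A_1,\ldots,A_n\subseteq\{1,\ldots,N\}$ with $|A_j|=k_j$. Let
$$\cQ=\conv\{v_0,\ldots,v_{N+1}\}\subset\R^2,\quad\text{where}\quad v_b=\Bigl(3b,\,3\tbinom{b}{2}\Bigr),$$
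and let $\ell_a(x)=x_2-ax_1+3\binom{a+1}{2}$, so that $\ell_a=0$ is the line through $v_a$ and $v_{a+1}$. We define $\cP(h,k)$ to be the set of points $(x,y)$ of
$$\cB=\cQ\times[0,h_1]\times\cdots\times[0,h_n]\subset\R^d$$
such that, for all $1\leq j\leq n$ and all $a\in A_j$,
$$g_a(x,y):=\ell_{a-1}(x)+\ell_a(x)+\frac{y_j}{h_j}+y_{j+1}+\cdots+y_n\geq 1.$$
\end{dfn}

Each of these inequalities removes a wedge from $\cB$, lying over the corner $v_a$ of the polygon. The wedges do not meet, which makes the lattice points easy to count.

\begin{thm}\label{thm-formula}
The set $\cP(h,k)$ is a $d$-dimensional integral polytope, and
\begin{equation}\label{eq-main}
i(\cP(h,k),t)=i(\cQ,t)\prod_{l=1}^{n}(1+h_lt)-\sum_{j=1}^{n}k_jh_j\binom{t+d-j}{d+1-j}\prod_{l=1}^{j-1}(1+h_lt).
\end{equation}
\end{thm}

The theorem of Liu, Tao, and Xin \cite{LTX2} can be read off from this formula.

\begin{thm}\label{thm-sign}
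Let $d\geq 3$ and $s_1,\ldots,s_{d-2}\in\{+1,-1\}$. Put
$$k_j=(1-s_j)(d+1-j)\quad\text{and}\quad h_j=M^{d-1-j}\quad\text{for}\quad 1\leq j\leq d-2,$$
where $M$ is a sufficiently large integer. Then the $d$-dimensional integral polytope $\cP=\cP(h,k)$ satisfies $\sgn c_r(\cP)=s_r$ for $1\leq r\leq d-2$, and its other Ehrhart coefficients are positive.
\end{thm}

An integral polytope is \emph{smooth} if the primitive edge directions at each vertex form a basis of the lattice. We also prove the following strengthening, which to our knowledge is new.

\begin{thm}\label{thm-smooth}
For every $d\geq 3$, every sign pattern in Problem~\ref{prob-sign} is realized by a smooth polytope.
\end{thm}

Two ideas come from earlier work. The first is to make the linear coefficient negative by cutting off many unimodular corners. This is the method of Castillo, Liu, Nill, and Paffenholz \cite{CLNP}, who use Bruns's \emph{chiseling} \cite{Bruns}. The second is to take products with long intervals and keep only the dominant terms, as in \cite{HHTY,CLNP,LTX1}. What we add is a way to cut along faces of $d-2$ different dimensions at once, so that each type of cut governs exactly one coefficient.

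In Section~\ref{sec-sign} we deduce Theorem~\ref{thm-sign} from Theorem~\ref{thm-formula}, and in Section~\ref{sec-family} we prove Theorem~\ref{thm-formula}. These two sections contain the whole solution of Problem~\ref{prob-sign}. Section~\ref{sec-smooth}, which is independent of them, treats smooth polytopes. Section~\ref{sec-remarks} gives an explicit value of $M$.

\section{Sign pattern problem}\label{sec-sign}

\begin{proof}[Proof of Theorem~\ref{thm-sign}]
Regard the right side of \eqref{eq-main} as a polynomial in $t,h_1,\ldots,h_n$; note that $\cQ$ does not depend on $h$. The binomial coefficient
$$\binom{t+d-j}{d+1-j}=\frac{t(t+1)\cdots(t+d-j)}{(d+1-j)!}$$
has constant term $0$ and linear coefficient $1/(d+1-j)$. So every $h_l$ comes with its own factor $t$. Hence, for $1\leq r\leq n$, the coefficient of $t^r$ is a linear combination of products of at most $r$ distinct $h_l$.

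Consider the monomial $h_1\cdots h_r\,t^r$. In the first term of \eqref{eq-main} it has coefficient $c_0(\cQ)=1$. In the sum it occurs only for $j=r$, because $j$ is the largest index in every monomial of the $j$-th summand. Its total coefficient is therefore
$$1-\frac{k_r}{d+1-r}=s_r.$$
Since $h_1,\ldots,h_n$ are $M^n,\ldots,M$, every other product of at most $r$ distinct $h_l$ is at most $h_1\cdots h_r/M$. Thus
\begin{equation}\label{eq-estimate}
\left|\frac{c_r(\cP)}{h_1\cdots h_r}-s_r\right|\leq\frac{C}{M},
\end{equation}
where $C$ is the sum of the absolute values of the coefficients of our polynomial in $t,h_1,\ldots,h_n$. The number $C$ does not depend on $M$, and $\sgn c_r(\cP)=s_r$ as soon as $M>C$. The coefficients $c_0,c_{d-1},c_d$ are positive for every $d$-dimensional integral polytope.
\end{proof}

\begin{exa}
Let $d=4$ and $(s_1,s_2)=(-1,+1)$. Then $k=(8,0)$ and $i(\cQ,t)=540t^2+27t+1$. Taking $M=6$, we get
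\begin{align*}
i(\cP,t)&=(540t^2+27t+1)(1+36t)(1+6t)-8\cdot 36\binom{t+3}{4}\\
&=116628t^4+28440t^3+1758t^2-3t+1.
\end{align*}
\end{exa}

\section{Polytope family: $\cP(h,k)$}\label{sec-family}

\subsection{Corners of the polygon}

For $1\leq a\leq N$, let $T_a=\{x\in\cQ:\ell_{a-1}(x)+\ell_a(x)\leq 1\}$.

\begin{lem}\label{lem-corners}
The affine map $x\mapsto(\xi,\eta)=(\ell_{a-1}(x),\ell_a(x))$ is a bijection of $\Z^2$, and it takes $T_a$ onto the triangle $\{\xi,\eta\geq 0,\ \xi+\eta\leq 1\}$. The sets $T_1,\ldots,T_N$ are pairwise disjoint and do not contain $v_0$.
\end{lem}

\begin{proof}
The map has integer coefficients and determinant $1$. Substitution gives
$$\ell_a(v_b)=\tfrac32(b-a)(b-a-1)\geq 0,\qquad \ell_{a-1}(v_b)+\ell_a(v_b)=3(b-a)^2.$$
So the image of $\cQ$ lies in the quadrant $\xi,\eta\geq 0$. It contains $(0,0)$, $(3,0)$, $(0,3)$, the images of $v_a$, $v_{a+1}$, $v_{a-1}$. This proves the first assertion.

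For $a\neq a'$, the affine function $\ell_{a-1}+\ell_a+\ell_{a'-1}+\ell_{a'}$ is at least $3$ at every $v_b$, and hence on $\cQ$. At a point of $T_a\cap T_{a'}$ it would be at most $2$. Finally, $v_0\notin T_a$ because $3a^2>1$.
\end{proof}

\subsection{The Ehrhart polynomial}

\begin{proof}[Proof of Theorem~\ref{thm-formula}]
Write $\cP=\cP(h,k)$. For $a\in A_j$, define the wedge $W_a=\{z\in\cB:g_a(z)\leq 1\}$ and its face $F_a=\{z\in\cB:g_a(z)=1\}$. The wedge $W_a$ projects into $T_a$. By Lemma~\ref{lem-corners}, the wedges are pairwise disjoint and miss the point $(v_0,0)$ of $\cB$. It follows that $\dim\cP=d$, that $F_a\subseteq\cP$, and that $\cB\setminus\cP$ is the disjoint union of the sets $W_a\setminus F_a$.

In the lattice coordinates $(\xi,\eta,y)$ given by the lemma, $W_a$ is the product of the box $[0,h_1]\times\cdots\times[0,h_{j-1}]$ and the simplex
$$\Bigl\{(\xi,\eta,y_j,\ldots,y_n)\in\R_{\geq 0}^{d+1-j}:\ \xi+\eta+\frac{y_j}{h_j}+y_{j+1}+\cdots+y_n\leq 1\Bigr\}.$$
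Both factors are integral, so $W_a$ and its face $F_a$ are integral. A vertex of $\cP$ that lies in some $F_a$ is a vertex of $F_a$. Near any other vertex, $\cP$ coincides with $\cB$, so that vertex is a vertex of $\cB$. Hence $\cP$ is integral.

It remains to count the lattice points of $t(W_a\setminus F_a)$. There are $\prod_{l<j}(1+h_lt)$ choices for $y_1,\ldots,y_{j-1}$. The other coordinates are nonnegative integers with
$$\xi+\eta+\frac{y_j}{h_j}+y_{j+1}+\cdots+y_n<t.$$
Write $y_j=h_jq+\rho$ with $0\leq\rho<h_j$. The inequality becomes
$$\xi+\eta+q+y_{j+1}+\cdots+y_n\leq t-1.$$
It has $\binom{t+d-j}{d+1-j}$ solutions in its $d+1-j$ nonnegative integer unknowns, and there are $h_j$ choices for $\rho$. Subtracting these points, for all $j$ and all $a\in A_j$, from $i(\cB,t)=i(\cQ,t)\prod_{l=1}^n(1+h_lt)$ gives \eqref{eq-main}.
\end{proof}

\section{Smooth polytopes}\label{sec-smooth}

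\subsection{Chiseling}

We recall the operation of \cite[Section 2.2]{CLNP}. The \emph{length} of an edge is one less than its number of lattice points. Let $v$ be a vertex of a smooth $d$-dimensional polytope, and let $b$ be a positive integer smaller than the length of every edge at $v$. Choose lattice coordinates with origin $v$ in which these edges point along $\mathbf e_1,\ldots,\mathbf e_d$. To \emph{chisel $v$ at distance $b$} is to remove the set $\{z\geq 0:z_1+\cdots+z_d<b\}$.

This lowers the Ehrhart polynomial by $\binom{bt+d-1}{d}$ and shortens each edge at $v$ by $b$. It replaces $v$ by the $d$ vertices $b\mathbf e_j$, which are joined pairwise by new edges of length $b$. The edge directions at $b\mathbf e_j$ are $\mathbf e_j$ and $\mathbf e_l-\mathbf e_j$ for $l\neq j$, so the result is again smooth.

In \cite{CLNP}, a dilated $3$-cube is chiseled repeatedly, at distances that decrease by a factor $3$. We use the factor $d$ in dimension $d$, and we confine the process to one corner.

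\begin{lem}\label{lem-flip}
Let $\cP$ be a smooth polytope of dimension $d\geq 3$ with no zero Ehrhart coefficient. Then there is a smooth $d$-dimensional polytope $\cP'$ with $c_1(\cP')<0$ and $\sgn c_r(\cP')=\sgn c_r(\cP)$ for $2\leq r\leq d$.
\end{lem}

\begin{proof}
Let $K\geq 2$ and $L\geq 1$ be integers, and start from the dilate $Kd^L\cP$. In round $0$, chisel one vertex at distance $d^L$. In round $p=1,\ldots,L$, chisel each of the $d^p$ vertices created in round $p-1$ at distance $d^{L-p}$.

All these steps are allowed, because no edge is used up. An original edge has length at least $2d^L$ and loses at most $d^L+\cdots+d+1<2d^L$. An edge created in round $p$ has length $d^{L-p}$ and loses $2(d^{L-p}-1)/(d-1)<d^{L-p}$. The resulting smooth polytope $\cP'$ satisfies
$$i(\cP',t)=i(\cP,Kd^Lt)-\sum_{p=0}^{L}d^p\binom{d^{L-p}t+d-1}{d}.$$
Write $\binom{u+d-1}{d}=\sum_{r=1}^d\beta_ru^r$. The $\beta_r$ are positive with sum $1$, and $\beta_1=1/d$. We obtain
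$$d^{-Lr}c_r(\cP')=K^rc_r(\cP)-\beta_r\sum_{p=0}^{L}d^{\,p(1-r)}.$$
The subtracted term lies between $0$ and $2$ for $r\geq 2$, and equals $(L+1)/d$ for $r=1$. It suffices to choose $K$ with $K^r|c_r(\cP)|\geq 2$ for $2\leq r\leq d$, and then $L\geq dKc_1(\cP)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-smooth}}

We use induction on $d$, starting at $d=2$ with the unit square and the empty pattern. Given $s_1,\ldots,s_{d-2}$, let $\cR$ be a smooth $(d-1)$-dimensional polytope with $\sgn c_{r-1}(\cR)=s_r$ for $2\leq r\leq d-2$. As in \cite{LTX1}, consider the prism $\cP=\cR\times[0,m]$. It is smooth, and $i(\cP,t)=(1+mt)\,i(\cR,t)$. For large $m$ we therefore have $\sgn c_r(\cP)=\sgn c_{r-1}(\cR)\neq 0$ for $1\leq r\leq d$. So $\cP$ realizes the pattern $(+1,s_2,\ldots,s_{d-2})$, and Lemma~\ref{lem-flip} turns it into a smooth polytope realizing $(-1,s_2,\ldots,s_{d-2})$. \qed

\section{Concluding Remarks}\label{sec-remarks}

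In Theorem~\ref{thm-sign}, any integer $M\geq 2^{d+2}d^6$ will do. Indeed, $i(\cQ,t)$ has positive coefficients, since $\cQ$ is a polygon. Putting $t=h_1=\cdots=h_n=1$ in each term of \eqref{eq-main} thus shows that the constant in \eqref{eq-estimate} satisfies $C\leq 2^{d-2}(i(\cQ,1)+N)$. We have $N\leq d^2+d-6$, and $\cQ$ lies in the rectangle $[0,3(N+1)]\times[0,3\binom{N+1}{2}]$. Hence
$$i(\cQ,1)+N\leq\tfrac92(N+2)^3\leq\tfrac92\bigl(\tfrac43d^2\bigr)^3<16d^6,$$
and $C<2^{d+2}d^6$.

The polytope of Theorem~\ref{thm-sign} is defined by at most $2N+2d-2$ inequalities. Every sign pattern in dimension $d$ is therefore realized with fewer than $2d^2+4d$ facets. The smooth polytopes of Section~\ref{sec-smooth} have far more facets, and we do not know whether a polynomial bound holds in the smooth case.

\end{document}
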